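\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{example}[thm]{\bf Example}
\newtheorem{question}[thm]{\bf Question}
\numberwithin{equation}{section}

\def\Tor{\operatorname{Tor}}
\def\Ext{\operatorname{Ext}}
\def\Re{\operatorname{Re}}
\def\ad{\operatorname{ad}}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\ee{\varepsilon}
\def\g{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}

\title{On the Asymptotics of Deviations of Koszul Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02; Secondary: 13D40, 16E45, 16S37, 17B70.}
\keywords{Deviations, homotopy Lie algebra, Poincar\'e series, Koszul algebra, $h$-polynomial, Golod homomorphism, lex-segment ideal.}

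\begin{document}

\begin{abstract}
Boocher, D'Al\`i, Grifo, Monta\~no, and Sammartano found that, outside complete intersections, the deviations of Golod rings and of rings presented by edge ideals of claw-free graphs are asymptotic to $b\rho^i/i$. We prove this formula, with an exponentially smaller error, for every commutative Koszul algebra over any field that is not a complete intersection. Equivalently, the $h$-polynomial of such an algebra has only one root of minimum modulus. The formula persists along chains of Golod homomorphisms. We also show that, unless an ideal is Gotzmann, passing to its lex-segment ideal strictly increases every deviation after the first, by an exponentially growing factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $S=k[T_1,\ldots,T_e]$, $\fn=(T_1,\ldots,T_e)$, and $R=S/I$ for a homogeneous ideal $I\subseteq\fn^2$. The Betti numbers of the residue field are recorded by the Poincar\'e series $P^R_k(z)=\sum_{i\gs0}\beta_i^R(k)z^i$. The deviations $\ee_i=\ee_i(R)$ are the exponents in its factorization
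\begin{equation}\label{product}
P_k^R(z)=\prod_{i\gs1}\frac{(1+z^{2i-1})^{\ee_{2i-1}}}{(1-z^{2i})^{\ee_{2i}}}.
\end{equation}
They vanish for large $i$ exactly when $R$ is a complete intersection. For any other ring, $P_k^R(z)$ has radius of convergence $1/\rho$ with $1<\rho<\infty$ (cf. \cite[4.2.3, 7.3, 8.2.2]{Av}), and $\limsup\ee_i^{1/i}=\rho$ (cf. \cite{Babenko}).

This paper concerns the much more precise statement
\begin{equation}\label{asymptotic}
\ee_i(R)=\frac{b\rho^i}{i}+O(\sigma^i)\qquad\text{for some integer } b\gs1\text{ and some }\sigma<\rho .
\end{equation}
Boocher, D'Al\`i, Grifo, Monta\~no, and Sammartano obtained $\ee_i\sim b\rho^i/i$ for two classes of rings that are not complete intersections: Golod rings, and the Koszul algebras defined by edge ideals of claw-free graphs \cite[Theorems 4.3 and 4.4]{BDGMS}. For a Koszul algebra, the difficulty is to show that the $h$-polynomial has a single root of minimum modulus. They asked whether this is so for all edge ideals \cite[Question 4.9]{BDGMS}.

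For an edge ideal, $P^R_k(z)$ is the growth series of a right-angled Coxeter group, and a positive answer can be read off from the primitive automata of Kolpakov and Talambutsa \cite{KT}. The general Koszul case does not reduce to this one, since there are Koszul algebras whose $h$-polynomial is not that of any quadratic monomial ring (cf. \cite{Conca}). The general growth theorems known to us give less than \eqref{asymptotic}. Lyle \cite{Lyle} bounds Betti numbers from below at their exact exponential rate. For analogous estimates on rational homotopy groups, see \cite{FHT,Lambrechts}. Estimates of this kind leave room for $i\ee_i/\rho^i$ to oscillate, cf. Example \ref{oscillation}.

Our main result, Theorem \ref{main}, establishes \eqref{asymptotic} for every Koszul algebra that is not a complete intersection, in any characteristic. In place of a transfer matrix, the proof uses an extremal argument on the finite-dimensional modules over the homotopy Lie algebra. Theorem \ref{chains} extends the formula to rings reached from a Koszul algebra by a chain of Golod homomorphisms. This class contains both classes of \cite{BDGMS} and all monomial rings. We do not settle the case of an arbitrary ring, cf. Question \ref{question}.

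We also sharpen the extremal theorem \cite[Theorem 3.4]{BDGMS}, by which the lex-segment ideal has the largest deviations for its Hilbert function. Theorem \ref{lex} determines when equality occurs, and shows that the gap is otherwise exponential.

\section{Preliminaries}

We collect here what we need about homotopy Lie algebras and Golod homomorphisms. Our general reference is \cite{Av}. All rings are standard graded commutative $k$-algebras, and $\fm$ denotes the homogeneous maximal ideal.

The {\bf homotopy Lie algebra} $\pi=\pi(R)=\bigoplus_{i\gs1}\pi^i$ satisfies $\dim_k\pi^i=\ee_i(R)$, and its enveloping algebra $U(\pi)$ is $\Ext_R(k,k)$ (cf. \cite[Chapter 10]{Av}). Graded Lie algebras carry a square on odd elements, and subalgebras are closed under it. If $R$ is Golod, then $\pi^{\gs2}$ is the free Lie algebra on a space having dimension $\beta_j^S(R)$ in degree $j+1$ for $j\gs1$. We put
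$$
\g_n=\pi^{>n},\qquad \pi^{(a,b]}=\bigoplus_{a<i\ls b}\pi^i .
$$
Vector spaces and modules are graded, bounded below, and finite-dimensional in each degree. We write $E(z)=\sum_i\dim_k(E_i)z^i$.

Let $J\subseteq\pi$ be a graded subalgebra. We use the following standard facts.
\begin{enumerate}
\item[(F1)] By the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebra of any subalgebra containing $J$ is free over $U(J)$. For $n\ls m$ one has $k\otimes_{U(\g_m)}U(\g_n)=U(\g_n/\g_m)$, whose Hilbert series is coefficientwise at most $\prod_{n<i\ls m}(1-z^i)^{-\ee_i}$.
\item[(F2)] If a graded subspace $W$ generates $J$, then $JM=WM$ for every $J$-module $M$. A minimal such $W$ is isomorphic to $\Tor_1^{U(J)}(k,k)$, which is the quotient of $J$ by the span of brackets and squares.
\item[(F3)] $\Ext_{U(J)}(k,k)$ is the cohomology of the Chevalley--Eilenberg algebra of $J$. This algebra is exterior on the dual of the even part of $J$ and polynomial on the dual of the odd part. Its differential is a derivation that preserves degree and raises word length by one (cf. \cite{May,Priddy}).
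\end{enumerate}

The ring $R$ is {\bf Koszul} if $k$ has a linear resolution over $R$. Write its Hilbert series as $h(z)/(1-z)^{\dim R}$. Then
\begin{equation}\label{koszul}
P^R_k(z)=\frac{(1+z)^{\dim R}}{h(-z)} .
\end{equation}
Moreover, $U(\pi)$ is the quadratic dual of $R$, so $\pi$ is generated by $\pi^1$. The Priddy complex $U(\pi)\otimes R^*$ resolves $k$ (cf. \cite{Priddy}), and applying $k\otimes_{U(\g_1)}-$ to it gives the dual of the Koszul complex of $R$. Together with (F1), this yields:
\begin{enumerate}
\item[(F4)] If $R$ is Koszul, then $\Tor^{U(\g_1)}(k,k)$ is finite-dimensional. Hence there is $c\gs1$ such that $U(J)$ has global dimension at most $c$ for all $J\subseteq\g_1$.
\end{enumerate}

A surjection $Q\to R$ with kernel in $\fm^2$ is a {\bf Golod homomorphism} if
\begin{equation}\label{golod}
P^R_k(z)=\frac{P^Q_k(z)}{1-\sum_{j\gs1}\beta_j^Q(R)z^{j+1}} .
\end{equation}

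\begin{remark}\label{shamash}
If $x\in\fm$ is a homogeneous nonzerodivisor of $Q$ and $\fa\subseteq\fm$ is a homogeneous ideal, then $Q\to Q/x\fa$ is Golod. This is classical (cf. \cite{Shamash,Levin}). Indeed, let $\mathcal A$ be a DG algebra free resolution of $Q/\fa$ with $\mathcal A_0=Q$. Then $\mathcal B=Q\oplus x\mathcal A_{\gs1}$ is one for $Q/x\fa$. All products of elements of positive degree vanish in $k\otimes_Q\mathcal B$, which implies the Golod property (cf. \cite{AvGolod}).
\end{remark}

\section{Extremal deviations}

In this short section we describe the case of equality in \cite[Theorem 3.4]{BDGMS}. We first compare a ring with a Golod ring having the same Betti numbers, by specializing a minimal model as in \cite[Theorem 3.1]{BDGMS}.

\begin{prop}\label{serre}
Let $I\subseteq\fn^2$ be homogeneous and $\widetilde R=S[t]/tIS[t]$. Then $\widetilde R$ is Golod, $\beta_j^{S[t]}(\widetilde R)=\beta_j^S(S/I)$ for all $j$, and $\ee_i(S/I)\ls\ee_i(\widetilde R)$ for all $i\gs2$.
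\end{prop}

\begin{proof}
The first two claims follow from Remark \ref{shamash} and from $tIS[t]\cong IS[t]$. A minimal model of $\widetilde R$ over $S[t]$ has $\ee_i(\widetilde R)$ variables in homological degree $i-1$. Since $\widetilde R$ is graded, $t-1$ is regular on it, so reduction modulo $t-1$ gives a model of $S/I$ over $S$. After localizing at $\fn$, any such model has at least $\ee_i(S/I)$ variables in degree $i-1$, by \cite[7.2.5, 7.2.6]{Av}.
\end{proof}

An ideal is {\bf Gotzmann} if it has as many minimal generators as its lex-segment ideal.

\begin{thm}\label{lex}
Let $0\neq I\subseteq\fn^2$ be a homogeneous ideal with lex-segment ideal $L$. If $I$ is Gotzmann, then $\ee_i(S/I)=\ee_i(S/L)$ for all $i$. Otherwise $\ee_i(S/I)<\ee_i(S/L)$ for every $i\gs2$, and $\ee_i(S/I)/\ee_i(S/L)$ tends to zero exponentially.
\end{thm}

\begin{proof}
A Gotzmann ideal is componentwise linear and has the same Betti numbers as $L$ \cite{HH}. Componentwise linear ideals, such as $L$, define Golod rings \cite{HRW}. This proves the first claim.

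Suppose $I$ is not Gotzmann. The Betti numbers of $S/I$ arise from those of $S/L$ by consecutive cancellations \cite{Peeva}. Hence $\beta_j^S(S/I)\ls\beta_j^S(S/L)$ for all $j$. The inequality is strict for $j=1$, and therefore also for $j=2$. So $\pi^{\gs2}(\widetilde R)$ is free on a space $V$ and $\pi^{\gs2}(S/L)$ is free on a space $V\oplus V'$, with nonzero elements $v\in V_2$, $x\in V'_2$, and $y\in V'_3$. The surjection that kills $V'$ also kills the nonzero elements $(\ad v)^jx$ and $(\ad v)^jy$, which occur in all degrees $i\gs2$. By Proposition \ref{serre}, $\ee_i(S/I)\ls\ee_i(\widetilde R)<\ee_i(S/L)$.

Let $t_I$ be the positive solution of $\sum_{j\gs1}\beta_j^S(S/I)z^{j+1}=1$, and define $t_L$ likewise. Then $t_L<t_I$. For $t_L<z<t_I$ we have $\ee_i(S/I)\ls\beta_i^{\widetilde R}(k)=O(z^{-i})$, whereas $\ee_i(S/L)\sim t_L^{-i}/i$ by \cite[Theorem 4.3]{BDGMS}.
\end{proof}

\section{Asymptotic growth of deviations}

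This section proves \eqref{asymptotic} for Koszul algebras (Theorem \ref{main}) and then along Golod homomorphisms (Theorem \ref{chains}). We start from a version of the M\"obius inversion in \cite[Proposition 4.1]{BDGMS}.

\begin{prop}\label{mobius}
Let $\Pi(z)\in1+z\mathbb Z[[z]]$ have exponents $e_i$ in a factorization of the form \eqref{product}. Suppose $\Pi(z)=u(z)/\prod_j(1-\alpha_jz)$, where the finitely many $\alpha_j$ have modulus $\rho>1$, and $u$ is holomorphic and zero-free on a disc about $0$ of radius greater than $1/\rho$. Then $e_i=\frac1i\sum_j\alpha_j^i+O(\sigma^i)$ for some $\sigma<\rho$.
\end{prop}

\begin{proof}
The coefficients of $z\Pi'/\Pi$ are $c_i=\sum_j\alpha_j^i+O(\sigma^i)$ for some $\sigma<\rho$. Expanding $\log\Pi(-z)$ gives $\sum_{d\mid i}(-1)^dde_d=(-1)^ic_i$. By M\"obius inversion, $ie_i=c_i+O(\rho^{i/2})$.
\end{proof}

\begin{thm}\label{main}
Let $R$ be a Koszul algebra that is not a complete intersection, and let $r=1/\rho$ be the radius of convergence of $P^R_k(z)$. Then $-r$ is the only root of minimum modulus of the $h$-polynomial of $R$. If $b$ is its multiplicity, then for some $\sigma<\rho$
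$$
\ee_i(R)=\frac{b\rho^i}{i}+O(\sigma^i).
$$
\end{thm}

We keep these hypotheses until the theorem is proved. Recall that $0<r<1$. Let $m_\lambda$ be the multiplicity of $-r/\lambda$ as a root of $h$. By \eqref{koszul}, $h$ has no root of modulus less than $r$, and $m_1\gs1$ by Pringsheim's theorem. Proposition \ref{mobius} gives
\begin{equation}\label{trig}
\ee_ir^i=\frac1i\sum_{|\lambda|=1}m_\lambda\lambda^i+O\big((\sigma r)^i\big),\qquad \sigma r<1 .
\end{equation}
Our task is to show that $m_\lambda=0$ for $\lambda\ne1$ on the unit circle.

Define the {\bf weight} of a graded space to be $w(E)=E(r)\in[0,\infty]$. It is additive on short exact sequences and multiplicative on tensor products. By \eqref{trig}, there is $A\gs1$ such that
\begin{equation}\label{A}
w(\pi^i)\ls A/i,\qquad w(\pi^{(a,a']})\ls A\log(a'/a)\quad\text{for integers }1\ls a\ls a'.
\end{equation}
For a $\g_n$-module $M$ put
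$$
H_q(n,M)=\Tor_q^{U(\g_n)}(k,M),\qquad g_n(M)=w(M/\g_nM).
$$
Thus $g_n(M)$ is the weight of a minimal space of generators. Set $H_q(n)=H_q(n,k)$ and $H(n)=\bigoplus_qH_q(n)$, graded by the degree coming from $\pi$. Since $M$ is a quotient of $U(\g_n)\otimes M/\g_nM$, for $0\ls n\ls m$ we have
\begin{equation}\label{compare}
g_n(M)\ls g_m(M)\ls u_{n,m}\,g_n(M),\qquad u_{n,m}:=w(U(\g_n/\g_m))<\infty .
\end{equation}

For any subalgebra $J$, the squares span a subspace of $J/[J,J]$ of dimension at most $\ee_j$ in degree $2j$. Its weight is at most $A_0=\sum_j\ee_jr^{2j}<\infty$. As $\pi^1$ generates $\pi$, we deduce from (F2) and \eqref{compare} that
\begin{equation}\label{fg}
[\pi,\pi]=[\pi^1,\pi]\qquad\text{and}\qquad g_m(\pi)<\infty\quad\text{for all }m\gs0 .
\end{equation}

We will show that the weighted Hilbert function of a finite-dimensional module whose generators have relatively small weight cannot oscillate (Proposition \ref{flat}), and apply this to $\g_N/\g_{2N}$. The first step is a bound on the homology of $\g_n$ that is uniform in $n$.

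\begin{lemma}\label{tails}
There are $C\gs1$ and $0<s\ls1$ such that $H(n)(re^{s/n})\ls C$ for all $n\gs1$.
\end{lemma}

\begin{proof}
Choose $s$ with $re^s<1$ and put $f_n(x)=H(n)(re^{x/n})$. For $0<z\ls re^s$ we have $(1-z^i)^{-1}\ls\exp(C_1z^i)$, where $C_1=(1-re^s)^{-1}$. By (F3) and \eqref{A},
$$
f_n(-s)\ls\exp\Big(C_1\sum_{i>n}\frac Aie^{-si/n}\Big)\ls\exp(C_1A/s)=:C_2 .
$$
Let $n\ls m\ls2n$. Restricting the minimal $U(\g_n)$-resolution of $k$ to $U(\g_m)$ and using (F1), we obtain
$$
H(m)(re^{s/n})\ls C_3f_n(s),\qquad C_3:=\exp(C_1Ae^{2s}\log2).
$$
In particular $f_m(s)\ls C_3f_n(s)$ and $f_{2n}(2s)\ls C_3f_n(s)$. H\"older's inequality now gives
$$
f_{2n}(s)\ls f_{2n}(2s)^{2/3}f_{2n}(-s)^{1/3}\ls\big(C_3f_n(s)\big)^{2/3}C_2^{1/3}.
$$
By (F4), $f_1(s)$ is finite. So $f_n(s)$ is bounded along the powers of two, and hence for all $n$.
\end{proof}

Let $W_n\cong H_1(n)$ be a minimal generating subspace of $\g_n$. For $n\gs1$, $B>0$, and any $\g_n$-module $M$, the lemma yields
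\begin{gather}
w(H_q(n,M))\ls w(H_q(n))\,w(M)\ls Cw(M),\label{bounded}\\
w(H(n)_{>Bn})\ls Ce^{-sB},\qquad \sum_aa\,w((W_n)_a)\ls Cn/s .\label{moment}
\end{gather}

Next we show that having few generators is inherited by submodules.

\begin{prop}\label{submodules}
For every $n\gs1$ and $\eta>0$ there is $C'$ such that
$$
g_n(N)\ls\eta\,w(M)+C'g_n(M)
$$
for every finite-dimensional $\g_n$-module $M$ and every graded submodule $N$.
\end{prop}

\begin{proof}
Otherwise, for each integer $t\gs1$ there are $N_t\subseteq M_t$ with $g_n(N_t)>\eta w(M_t)+tg_n(M_t)$. After factoring out $\g_nN_t$, we may assume
$$
\g_nN_t=0,\qquad w(N_t)>\eta w(M_t),\qquad g_n(M_t)<w(M_t)/t .
$$
Fix a nonprincipal ultrafilter $\mathcal U$ on the indices $t$. For a sequence $E=(E_t)$ of graded spaces put $\|E\|=\lim_{\mathcal U}w(E_t)/w(M_t)$, and call $E$ \emph{null} if $\|E\|=0$. Constructions on sequences are performed termwise. We write $M=(M_t)$ and $N=(N_t)$.

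It suffices to prove that $H_q(n,M)$ is null for every $q$. Indeed, if $q$ is the global dimension of $U(\g_n)$, then $H_q(n)\neq0$ and $H_q(n,-)$ is left exact. So $H_q(n,M)$ contains $H_q(n)\otimes N$, which is not null.

\emph{Step 1: inverse systems.} A sequence $X$ of $\g_n$-modules gives inverse systems $\{H_q(m,X)\}_{m\gs n}$. Say that an inverse system $\{E(m)\}$
\begin{itemize}
\item is \emph{bounded} if $\sup_m\|E(m)\|<\infty$;
\item \emph{decays} if $\|E(m)\|\to0$ as $m\to\infty$;
\item \emph{fades} if, for every $m$, the norm of the image of $E(m')\to E(m)$ tends to $0$ as $m'\to\infty$.
\end{itemize}
In an exact sequence $E'\to E\to E''$ of systems, each property passes from the outer terms to the middle one. For fading, given $m$ and $\theta>0$, choose $m'$ so that $E'(m')\to E'(m)$ has image of norm less than $\theta$. Then choose $m''$ so that the same holds for $E''(m'')\to E''(m')$. The image of $E(m'')\to E(m)$ has norm less than $2\theta$.

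Call $X$ \emph{admissible} if $H_q(\cdot,X)$ is bounded for every $q$. The transition maps of $H_0(\cdot,X)$ are onto, so this system fades if and only if all its terms are null. By \eqref{bounded} and \eqref{compare}, $M$ is admissible and $H_0(\cdot,M)$ fades.

Let $d$ be the largest $q$ such that $w(H_q(m))$ does not tend to $0$ as $m\to\infty$. Then $0\ls d\ls c$. By \eqref{bounded}, if $\|X\|<\infty$, then $H_q(\cdot,X)$ decays for all $q>d$.

\emph{Step 2: tame sequences.} Call a sequence $P$ of $\g_n$-modules \emph{tame} if $\|P\|<\infty$ and $\|\g_mP\|\to0$ as $m\to\infty$. A tame sequence has two properties:
\begin{enumerate}
\item[(a)] $H_q(\cdot,P)$ fades for every $q\gs1$;
\item[(b)] if $P$ is not null, then $H_d(\cdot,P)$ does not decay.
\end{enumerate}
To see this, note that by \eqref{bounded} the map
$$
H_q(l,P)\longrightarrow H_q(l,P/\g_lP)=H_q(l)\otimes P/\g_lP
$$
has kernel and cokernel of norm at most $C\|\g_lP\|$. This gives (b). For $q\gs1$ and $m'\gs l\gs m$, the space $H_q(m')$ lies in degrees greater than $m'$. So $H_q(m',P)$ maps into $H_q(l)_{>m'}\otimes P/\g_lP$. Hence its image in $H_q(l,P)$, and with it its image in $H_q(m,P)$, has norm at most
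$$
C\|\g_lP\|+w(H_q(l)_{>m'})\|P\| .
$$
Taking $l$ large and then $m'$ large proves (a).

\emph{Step 3: syzygies.} Suppose $Z$ is admissible and $H_0(\cdot,Z)$ fades. Let $\Omega$ be the kernel of a free cover $F=U(\g_n)\otimes H_0(n,Z)\to Z$. By (F1), $H_q(m,F)$ is zero for $q\gs1$ and null for $q=0$. Hence
\begin{equation}\label{shift}
H_{q+1}(m,Z)\to H_q(m,\Omega)\text{ is injective with null cokernel, for all }q\gs0 .
\end{equation}
So $\Omega$ is admissible, and $\gamma_m=\|\Omega/\g_m\Omega\|$ increases to a finite limit $\gamma$.

Let $m(t)$ be the largest $m\in[n,t]$ with $w(\Omega_t/\g_m\Omega_t)\ls(\gamma+1/m)w(M_t)$, or $n$ if there is none. Then $m(t)\to\infty$ along $\mathcal U$. Set
$$
Z'_t=\g_{m(t)}\Omega_t,\qquad P_t=\Omega_t/Z'_t .
$$
We have $\|P/\g_mP\|=\gamma_m$ and $\|P\|=\gamma$, so $P$ is tame. The exact sequences
\begin{equation}\label{les}
H_{q+1}(m,P)\to H_q(m,Z')\to H_q(m,\Omega)\to H_q(m,P)\to H_{q-1}(m,Z')
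\end{equation}
show that $Z'$ is admissible. The map $H_0(m,\Omega_t)\to H_0(m,P_t)$ is bijective whenever $m(t)\gs m$. Thus $H_1(m,P)\to H_0(m,Z')$ has null cokernel, and $H_0(\cdot,Z')$ fades by (a).

We may therefore iterate. Put $Z^0=M$, and for $j\gs1$ let $\Omega^j$, $P^j$, $Z^j$ be the sequences $\Omega$, $P$, $Z'$ obtained from $Z^{j-1}$.

\emph{Step 4: conclusion.} We have $H_q(\cdot,M)=0$ for $q>c$. By induction on $j$, using \eqref{shift}, \eqref{les}, and (a), the systems $H_q(\cdot,\Omega^j)$ and $H_q(\cdot,Z^j)$ fade for all $q\gs0$ with $q>c-j$. Taking $q=0$, we see that $P^j$ is null for $j>c$.

Let $p\gs0$ be least such that $P^j$ is null for all $j>p$. By \eqref{shift} and \eqref{les}, for all $q$ and $m$,
\begin{equation}\label{acyclic}
\|H_q(m,Z^p)\|=\|H_{q-1}(m,Z^{p+1})\|=\cdots=\|H_0(m,Z^{p+q})\|=0 .
\end{equation}
Suppose $p\gs1$. Then $P^p$ is not null, and $\|H_d(m,\Omega^p)\|=\|H_d(m,P^p)\|$ by \eqref{les} and \eqref{acyclic}. By (b), the system $H_d(\cdot,\Omega^p)$ does not decay.

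On the other hand, $H_q(\cdot,M)$ and all $H_q(\cdot,P^j)$ decay for $q>d$. A second induction with \eqref{shift} and \eqref{les} shows that $H_q(\cdot,\Omega^j)$ and $H_q(\cdot,Z^j)$ decay for all $q\gs d$ and $j\gs1$. This is a contradiction. Hence $p=0$, and \eqref{acyclic} is the required statement.
\end{proof}

The next lemma bounds the abelian quotients of subalgebras. Counting products of cocycles in this way goes back to the proofs of exponential growth by F\'elix and Halperin \cite{FH} and by Avramov (cf. \cite[8.2]{Av}).

\begin{lemma}\label{abelian}
There is a function $\psi(B)=o(\log B)$ such that $w\big((J/[J,J])_{\ls Bn}\big)\ls\psi(B)$ for all integers $n\gs1$, $B\gs2$ and all graded subalgebras $J\subseteq\g_n$.
\end{lemma}

\begin{proof}
In the Chevalley--Eilenberg algebra of $J$, choose a homogeneous basis of the cocycles of length one and degree at most $Bn$. Let $x$ be its total weight. By (F2), the weight to be bounded is at most $x+A_0$. We may assume $x\gs c$.

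Each basis element has weight at most $1$. So the products of $c+1$ distinct basis elements, which are linearly independent cocycles, have total weight at least $(x-c)^{c+1}/(c+1)!$. By (F4) they are coboundaries of cochains of length $c$ and degree at most $(c+1)Bn$. By \eqref{A},
$$
(x-c)^{c+1}\ls(c+1)!\,\big(A\log((c+1)B)\big)^c .
$$
Thus $x=O\big((\log B)^{c/(c+1)}\big)$, uniformly in $n$ and $J$.
\end{proof}

From now on we fix a complex number $\omega\ne1$ with $|\omega|=1$, and put
$$
\nu(i)=|\omega^i-1|,\qquad\delta=\nu(1)/6,\qquad E^\flat=\bigoplus_{\nu(i)\gs\delta}E_i .
$$
Note that $\nu(-i)=\nu(i)$ and $\nu(i+j)\ls\nu(i)+\nu(j)$. The following lemma says that most of $\pi$ can be reached from $\pi^\flat$ by one bracket with a subspace of $\g_n$ whose weight is bounded independently of $n$.

\begin{lemma}\label{spread}
For every $\theta>0$ there is an integer $B\gs2$ with the following property. For every $n\gs1$, if $X=\pi^{(n,Bn]}$ and $D=\pi/(\pi^\flat+[X,\pi^\flat])$, then
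$$
\limsup_{N\to\infty}w(D_{(N,2N]})\ls\theta .
$$
\end{lemma}

\begin{proof}
Let $B\gs2$ be arbitrary for the moment. Let $V$ be the sum of the $\pi^a\subseteq X$ with $\nu(a)\gs2\delta$. Let $Z$ be the sum of those with $\nu(a+1)<2\delta$. The degrees occurring in $Z$ satisfy $\nu(a)>4\delta$, so $Z\subseteq V$. If $J$ is the subalgebra generated by $Z$, the Jacobi identity and (F2) give
$$
[\pi^1,[J,J]]\subseteq[J,\g_n]=[Z,\g_n].
$$

Let $n+1<i\ls Bn$ with $\nu(i)<2\delta$. Then $\pi^{i-1}\subseteq J$. Also $[Z,\g_n]_i\subseteq[V,V]$, because $\nu(a)>4\delta$ forces $\nu(i-a)>2\delta$. It follows that
$$
w\big(\pi^i/[V,V]_i\big)\ls w\big((\pi/[\pi^1,\pi])_i\big)+w(\pi^1)\,w\big((J/[J,J])_{i-1}\big).
$$
Sum over these $i$ and add the weight of $\pi^{n+1}$. By \eqref{fg} and Lemma \ref{abelian}, the part of $\pi/(V+[V,V])$ in degrees $(n,Bn]$ has weight at most
$$
\psi_1(B):=A+g_0(\pi)+A\psi(B)=o(\log B).
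$$

Now choose an integer $B_0\gs2$ with $Ce^{-sB_0}\ls\theta/4A$, and then $B=B_0^l$ with $\psi_1(B)/l\ls\theta/4A$. These choices do not depend on $n$. For one of the numbers $m=nB_0^j$ with $0\ls j<l$, the part of $\pi/(V+[V,V])$ in degrees $(m,B_0m]$ has weight at most $\theta/4A$. Let $E$ be the sum of a graded lift of this part and of $(W_m)_{>B_0m}$. By \eqref{moment}, $w(E)\ls\theta/2A$. As $W_m\subseteq V+[V,V]+E$, we get
$$
[\g_m,\pi]=[W_m,\pi]\subseteq[V,\pi]+[E,\pi].
$$

If $\nu(i)<\delta$ and $\nu(a)\gs2\delta$, then $\nu(i-a)>\delta$. Therefore $[V,\pi]\subseteq\pi^\flat+[X,\pi^\flat]$, and
$$
w(D_{(N,2N]})\ls w\big((\pi/[\g_m,\pi])_{>N}\big)+w\big((E\otimes\pi)_{(N,2N]}\big).
$$
The first term tends to $0$ by \eqref{fg}. By \eqref{A}, the second is at most
$$
w(E_{\ls N/2})\,A\log3+w(E_{>N/2})\,A(1+\log2N).
$$
By \eqref{moment}, $w(E_{>N/2})$ decreases exponentially in $N$. The upper limit is thus at most $(\theta/2)\log3<\theta$.
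\end{proof}

We come to the central step.

\begin{prop}\label{flat}
For every $n\gs1$ and $\eta>0$ there is $C'$ such that
\begin{equation}\label{kappa}
|M(r\omega)|\ls\eta\,w(M)+C'g_n(M)
\end{equation}
for every finite-dimensional $\g_n$-module $M$.
\end{prop}

\begin{proof}
Let $\kappa_n\in[0,1]$ be the infimum of the $\eta>0$ for which such a $C'$ exists, and let $\kappa=\sup_{n\gs1}\kappa_n$. Assume $\kappa>0$. We will take a nearly extremal module and show that a fixed proportion of it contributes to $M(r\omega)$ with the wrong argument.

By the definition of $\kappa$ and Proposition \ref{submodules}, for every $m\gs1$ and $\eta>0$ there is $C'$ such that
\begin{equation}\label{subquotient}
|E(r\omega)|\ls\kappa\,w(E)+\eta\,w(F)+C'g_m(F)
\end{equation}
for every subquotient $E$ of every finite-dimensional $\g_m$-module $F$.

\emph{Step 1: constants.} We make the following choices, in this order.
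\begin{enumerate}
\item A power of two $\ell=2^p\gs12C/s$.
\item An integer $B$ given by Lemma \ref{spread} for $\theta=1/(16p)$. Put $c_0=1/(4+4A\log B)$.
\item A number $0<\tau<\kappa$ with $\tau(1+A\log\ell)<\delta^2\kappa c_0/4$.
\item An index $n$ with $\kappa_n>\kappa-\tau$. Let $X$ and $D$ be as in Lemma \ref{spread}.
\item An integer $K\gs8A\ell Bn$.
\end{enumerate}
These remain fixed, while $N$ tends to infinity through multiples of $K$.

\emph{Step 2: a nearly extremal module.} For large $N$ we construct a finite-dimensional $\g_n$-module $M\neq0$, depending on $N$, with
\begin{equation}\label{M}
\begin{gathered}
|M(r\omega)|\gs(\kappa-\tau)w(M),\qquad \g_{\ell N}M=0,\\
g_N(M)\ls w(M)/2,\qquad g_K(M)/w(M)\to0 .
\end{gathered}
\end{equation}
Since $\kappa_n>\kappa-\tau$, there is a finite-dimensional $\g_n$-module $M'$ with
$$
|M'(r\omega)|>(\kappa-\tau)w(M')+Nu_{n,N}\,g_n(M').
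$$
The left side is at most $w(M')$, so $g_N(M')\ls w(M')/N$ by \eqref{compare}. For an integer $0\ls x<\ell N$, consider
$$
M=\bigoplus_{j\in\mathbb Z}M'_{\gs x+j\ell N}\big/M'_{\gs x+(j+1)\ell N}.
$$
This module has the same underlying graded space as $M'$ and is killed by $\g_{\ell N}$. An element of degree $a$ acts on $M_i$ as it does on $M'_i$, unless $(i,i+a]$ contains an integer congruent to $x$ modulo $\ell N$. That happens for a proportion at most $a/(\ell N)$ of the values of $x$.

By (F2) and \eqref{moment}, for $m=n$ and $m=N$ the average of $g_m(M)/w(M)$ over $x$ is therefore at most $1/N+Cm/(s\ell N)$. By Markov's inequality, for some $x$ neither ratio exceeds three times its bound. Then $g_N(M)/w(M)\ls3/N+1/4$ and $g_n(M)/w(M)=O(1/N)$. With \eqref{compare}, this proves \eqref{M}.

If $F\neq0$ is a finite direct sum of shifts of $M$, then $g_K(F)/w(F)=g_K(M)/w(M)$. So by \eqref{subquotient} and \eqref{M} there are numbers $\eta_N\to0$ such that
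\begin{equation}\label{uniform}
|E(r\omega)|\ls\kappa\,w(E)+\eta_N\,w(F)
\end{equation}
for every such $F$ and every $\g_K$-subquotient $E$ of $F$.

\emph{Step 3: filtering $M$ by quotients of its own shifts.} For $a=N,N+K,\ldots,\ell N-K$, put
$$
G_a=\g_a/\g_{a+K},\qquad Y_a=\g_aM/\g_{a+K}M,\qquad Y=\bigoplus_aY_a .
$$
These are $\g_n$-modules. Since $Y$ has the Hilbert series of $\g_NM$, we have $w(Y)\gs w(M)/2$. The action on $M$ induces surjections $\mu\colon G_a\otimes M\to Y_a$, and for $x\in\g_n$
\begin{equation}\label{leibniz}
x\,\mu(y\otimes v)=\mu([x,y]\otimes v)+(-1)^{|x||y|}\mu(y\otimes xv).
\end{equation}
The algebra $\g_K$ acts trivially on $G_a$. As a $\g_K$-module, $G_a\otimes M$ is thus the direct sum of the modules $F_j=\pi^j\otimes M$ for $a<j\ls a+K$, and each $F_j$ is a sum of copies of $M$ shifted by $j$. By \eqref{A},
\begin{equation}\label{total}
\sum_{N<j\ls\ell N}w(F_j)\ls(A\log\ell)\,w(M).
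\end{equation}

Let $Y'=\bigoplus_a\mu(G_a^\flat\otimes M)$, a $\g_K$-submodule of $Y$. We claim that for large $N$
\begin{equation}\label{large}
w(Y')\gs c_0\,w(M).
\end{equation}
By \eqref{leibniz}, $\mu([X,G_a^\flat]\otimes M)\subseteq Y'+XY'$. Hence
$$
w(Y)\ls(1+w(X))\,w(Y')+w(M)\sum_aw\big(G_a/(G_a^\flat+[X,G_a^\flat])\big).
$$
In degrees $(a+Bn,a+K]$, the quotient in the last sum agrees with $D$. For large $N$, these degrees contribute at most $w(D_{(N,\ell N]})\ls1/8$, by Lemma \ref{spread} applied to $p$ dyadic intervals. The degrees $(a,a+Bn]$ contribute at most $(\ell N/K)(ABn/N)\ls1/8$. As $w(X)\ls A\log B$, the claim follows.

\emph{Step 4: comparing arguments.} Choose $\zeta$ of modulus one with $\zeta M(r\omega)=|M(r\omega)|$, and put $\varphi(E)=\zeta E(r\omega)$. The $\g_K$-module $Y'$ has a filtration with factors $Y'_j=F_j/Z_j$, where $j$ runs through the integers in $(N,\ell N]$ with $\nu(j)\gs\delta$. By \eqref{M}, the number $\omega^{-j}\varphi(F_j)$ is real and at least $(\kappa-\tau)w(F_j)$. Applying \eqref{uniform} to $Z_j$ and to $Y_j'$ gives
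\begin{align*}
\Re\big(\omega^{-j}\varphi(Y'_j)\big)&\gs\kappa\,w(Y'_j)-(\tau+\eta_N)w(F_j),\\
|\varphi(Y'_j)|&\ls\kappa\,w(Y'_j)+\eta_Nw(F_j).
\end{align*}
We have $|1+\omega^{-j}|=\sqrt{4-\nu(j)^2}\ls2-\delta^2/4$. Therefore
\begin{align*}
\Re\varphi(Y'_j)&\ls(2-\delta^2/4)\,|\varphi(Y'_j)|-\Re\big(\omega^{-j}\varphi(Y'_j)\big)\\
&\ls(1-\delta^2/4)\,\kappa\,w(Y'_j)+(\tau+3\eta_N)w(F_j).
\end{align*}

The estimate \eqref{uniform} also applies to the quotient $M/\g_NM$ of $M$, and to the quotient $Y/Y'$ of $\bigoplus_{N<j\ls\ell N}F_j$. The Hilbert series of these two modules and of the $Y'_j$ add up to that of $M$. Summing the estimates, and using \eqref{M}, \eqref{total}, and \eqref{large}, we obtain
$$
\kappa-\tau\ls\frac{\varphi(M)}{w(M)}\ls\kappa-\frac{\delta^2\kappa c_0}{4}+\tau A\log\ell+\eta_N(1+4A\log\ell).
$$
As $N\to\infty$, this contradicts the choice of $\tau$. Hence $\kappa=0$.
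\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the finite-dimensional $\pi$-modules $M_N=\g_N/\g_{2N}$. By \eqref{A} and \eqref{fg}, $w(M_N)\ls A\log2$ and
$$
g_0(M_N)\ls w(\pi^{N+1})+w\big((\pi/[\pi^1,\pi])_{>N}\big)\longrightarrow0 .
$$
So $g_1(M_N)\to0$ by \eqref{compare}, and $M_N(r\omega)\to0$ by Proposition \ref{flat}.

On the other hand, for $|\xi|=1$ the sum $\sum_{N<i\ls2N}\xi^i/i$ tends to $\log2$ if $\xi=1$, and to $0$ otherwise. By \eqref{trig}, $M_N(r\omega)\to m_{\omega^{-1}}\log2$. Hence $m_{\omega^{-1}}=0$ for every $\omega\neq1$ on the unit circle. Now \eqref{trig} is the asserted formula, with $b=m_1$.
\end{proof}

\begin{remark}
Since $h(0)=1$, the number $\rho$ is an algebraic integer. By Theorem \ref{main} its other conjugates have smaller modulus, so $\rho$ is a Perron number. For edge ideals this is \cite[Theorem A]{KT}. The theorem also shows that the deviations are eventually strictly increasing. A quadratic complete intersection has a power of $1+z$ as its $h$-polynomial. So \cite[Question 4.9]{BDGMS} has a positive answer for every Koszul algebra other than a polynomial ring.
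\end{remark}

\begin{example}\label{oscillation}
Theorem \ref{main} is not a formal consequence of regular growth of the Betti numbers. For $m\gs1$, the series
$$
\frac1{(1-2z)^m(1-8z^3)}
$$
has coefficients asymptotic to a constant times $i^m2^i$. Its exponents $e_i$ are the dimensions of the components of a product of free Lie algebras, so they are nonnegative. By Proposition \ref{mobius}, however, $ie_i/2^i$ tends to $m+3$ along the multiples of $3$ and to $m$ along the other integers. The theorem shows that $(1+2z)^m(1+8z^3)$ is never the $h$-polynomial of a Koszul algebra.
\end{example}

To go beyond Koszul algebras, we combine the argument of \cite[Theorem 4.3]{BDGMS} with a result of Lyle \cite[Theorem B]{Lyle}. It states that if a finitely generated module over a Noetherian local ring has infinite projective dimension and $\lambda=\limsup\beta_j^{1/j}$, then $\beta_j\gs a\lambda^j$ for some $a>0$ and all $j$.

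\begin{thm}\label{chains}
Let $R_0\to R_1\to\cdots\to R_m=R$ be Golod homomorphisms, where $m\gs0$ and $R_0$ is Koszul. If $R$ is not a complete intersection, then it satisfies \eqref{asymptotic}. Such a chain exists if $R$ is Koszul, Golod, or defined by monomials of arbitrary degrees.
\end{thm}

\begin{proof}
Call a sequence \emph{good} if it is eventually zero, or if it has the form $b\rho^i/i+O(\sigma^i)$ with $b\gs1$ an integer, $\rho>1$, and $\sigma<\rho$. A sum of two good sequences is good. By Theorem \ref{main}, the deviations of $R_0$ are good. By \eqref{golod}, it suffices to show that for a Golod homomorphism $Q\to Q'$ the exponents of $1/(1-f(z))$ are good, where $f(z)=\sum_{j\gs1}\beta_jz^{j+1}$ and $\beta_j=\beta_j^Q(Q')$.

If $\beta_2=0$, the kernel is a free ideal. Then $f$ is $0$ or $z^2$, and the exponents are eventually zero.

Suppose $\beta_2>0$, so that also $\beta_1>0$. Either $f$ is a polynomial or, by Lyle's theorem, it diverges at its radius of convergence, which is positive. In both cases $f(t)=1$ for some $t>0$ inside the disc of convergence. Here $t<1$, because $f(t)\gs t^2+t^3$, and $f'(t)>0$. For $|z|\ls t$ with $z\neq t$ we have $|\beta_1z^2+\beta_2z^3|<\beta_1t^2+\beta_2t^3$, and hence $|f(z)|<1$. So $(1-z/t)/(1-f(z))$ is holomorphic and zero-free on a disc of radius greater than $t$. By Proposition \ref{mobius}, the exponents are good.

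For a Golod ring, use the chain $S\to R$. For a monomial ideal $I\subseteq\fn^2$, let $I_j$ be generated by the minimal generators of $I$ that involve only $T_1,\ldots,T_j$. Then $T_j$ is regular on $S/I_{j-1}$, and $I_j=I_{j-1}+T_j\fa_j$ for some monomial ideal $\fa_j\subseteq\fn$. By Remark \ref{shamash}, each map $S/I_{j-1}\to S/I_j$ is Golod.
\end{proof}

The proof of Theorem \ref{main} relies on (F4) and on the generation of $\pi(R)$ in degree one. Both can fail for other rings, and we leave the general case open.

\begin{question}\label{question}
Does \eqref{asymptotic}, or at least $\ee_i(R)\sim b\rho^i/i$, hold for every graded or local ring that is not a complete intersection?
\end{question}

\end{document}
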